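# A short proof of the existence of many complex limit cycles for an Abel equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Françoise, Roytvarf and Yomdin showed that the Abel equation $y'=cxy^3+y^2$ with $c=n(n+1)/(2n+1)^2$ has $n$ complex limit cycles. Their proof rests on the singularities and the monodromy of the solutions. We give a direct proof in which the limit cycles are read off from the roots of a trinomial, and we find that there are exactly $n$ of them. The same method determines all $c$ for which their number is infinite, and it recovers the ramification of the solutions.

## 1. Introduction

This paper concerns the fixed points of the Poincaré mapping of the Abel equation

$$y'=cxy^3+y^2,\qquad c\in\mathbb C. \tag{1.1}$$

Given a path from $0$ to a point $b\ne0$ in the complex plane, this mapping sends the value $y(0)$ of a solution to the value $y(b)$ obtained by analytic continuation along the path.

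Pugh's problem, a relative of Hilbert's 16th problem, asks whether the number of isolated real periodic solutions of a polynomial Abel equation is bounded in terms of the degrees of its coefficients. Françoise, Roytvarf and Yomdin [FRY] proved that no such bound holds in the complex domain. Their main result (Theorem 5.1, in the numbering of the 2006 preprint) states that for

$$c=\frac14\Big(1-\frac1{(2n+1)^2}\Big)$$

and any $b\neq0$, there are $n$ different solutions of (1.1), each of which returns to its initial value along a suitable path from $0$ to $b$. They also exhibit infinitely many limit cycles for $c=1/4$.

Their argument, the only one we know of, starts from a rational first integral $H$ and solves $H(0,w)=H(b,w)$. The main work is to show that $(0,w)$ and $(b,w)$ can be joined by analytic continuation. For this they find the critical points of $H$, expand the solutions at the movable and the fixed singularity, and follow the monodromy, to conclude that the level curves of $H$ are irreducible. A remark gives a second proof of irreducibility, by a Puiseux expansion at infinity. That the equation for $w$ has $n$ distinct nonzero roots is asserted for large $n$, without proof.

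We avoid these steps by using the time $t=\int y\,dx$, in which (1.1) becomes linear with constant coefficients. Each solution is then parametrized by the $t$-plane with a discrete set removed. This set is connected, so the required paths exist automatically. It remains only to count the roots of

$$(n+1)z^{n+1}-nz^n=1 .$$

The change of time is classical: it is the correspondence between Abel and Liénard equations, see [HLM, Section 2]. Equation (1.1) belongs to Chiellini's integrable class [Ch], whose solutions are written in parametric form in [HLM]. Parametrizing a transition map of a planar linear system by the flight time is also standard, see the discussion in [CF]. Finally, our variable $z$ is a fractional linear function of the variable $xy$ of [FRY], so the parametrization is implicit in their first integral. What we add is its use to bypass the monodromy, together with the exact count and the criterion for infinitely many cycles.

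Section 2 sets up the linear time. Section 3 proves the main theorem (Theorem 3.1) for every $n\ge1$, and then treats the infinite case. Section 4, which is not needed for these results, recovers the description in [FRY] of the ramification and of the paths. No result of [FRY] is used.

## 2. The Abel equation in linear time

Fix $b\ne0$. Let $y(w,x)$ be the germ at $x=0$ of the solution of (1.1) with $y(w,0)=w$. We use the notion of limit cycle from [FRY, Section 5].

**Definition 2.1.** A germ $y(w,x)$ with $w\neq0$ is a *limit cycle* if it continues holomorphically along some path from $0$ to $b$ and takes the value $w$ at the end of that path.

Let $f(t)$ be the entire function defined by

$$\ddot f+\dot f+cf=0,\qquad f(0)=0,\quad \dot f(0)=1. \tag{2.1}$$

**Lemma 2.1.** *The initial values of the limit cycles of (1.1) are exactly the nonzero numbers $f(t)/b$, where $t$ runs over the solutions of $\dot f(t)=1$.*

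**Proof.** Let $T=\{t\in\mathbb C:\dot f(t)\neq0\}$. For $w\ne0$ and $t\in T$ put

$$x=\frac{f(t)}{w},\qquad y=\frac{w}{\dot f(t)}. \tag{2.2}$$

Since $\dot x=1/y\neq0$, these formulas define $y$ locally as a holomorphic function of $x$. By (2.1),

$$\frac{dy}{dx}=y\,\dot y=y\,\frac{w(\dot f+cf)}{\dot f^{\,2}}=y^2+cxy^3 .$$

At $t=0$ this function is the germ $y(w,x)$. Hence every path $\tau$ in $T$ starting at $0$ gives a holomorphic continuation of $y(w,x)$ along the path $f(\tau)/w$.

Suppose that $\dot f(t)=1$ and $w=f(t)/b\ne0$. The set $T$ is connected, being the complement of a discrete set, so it contains a path from $0$ to $t$. At the end of this path (2.2) gives $x=b$ and $y=w$. Thus $y(w,x)$ is a limit cycle.

Conversely, let $y(w,x)$ be a limit cycle with path $s$. Near $x=0$ the parameter in (2.2) is $t(x)=\int_0^x y\,dx$. This primitive continues along $s$ together with $y$. As $f$ is entire, the identities $f(t(x))=wx$ and $y\,\dot f(t(x))=w$ persist along $s$. At its end they give $w=f(t)/b$ and $\dot f(t)=1$. ∎

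**Remark.** Every limit cycle is an isolated fixed point of the Poincaré mapping along its path $s$. Indeed, for nearby $w$ the time $t(w)=\int_s y(w,x)\,dx$ is holomorphic, and it is nonconstant because $f(t(w))=bw$. The fixed points satisfy $\dot f(t(w))=1$, and $\dot f\not\equiv1$ because $\ddot f(0)=-1$.

## 3. Limit cycles of the model equation

**Theorem 3.1.** *Let $n\ge1$, $c=\frac14\big(1-\frac1{(2n+1)^2}\big)$ and $b\ne0$. Then (1.1) has exactly $n$ limit cycles. Their initial values are*

$$w_j=\frac{2n+1}{b}\cdot\frac{1-z_j}{(n+1)z_j-n},\qquad j=1,\dots,n,$$

*where $z_1,\dots,z_n$ are the roots other than $1$ of $(n+1)z^{n+1}-nz^n=1$.*

**Proof.** Put $k=2n+1$, so that $c=n(n+1)/k^2$. The characteristic roots of (2.1) are $-n/k$ and $-(n+1)/k$. In the variable $z=e^{-t/k}$, which takes every nonzero value, we therefore have

$$f=X(z):=k\,z^n(1-z),\qquad \dot f=U(z):=z^n\big((n+1)z-n\big). \tag{3.1}$$

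The derivative $U'(z)=z^{n-1}\big((n+1)^2z-n^2\big)$ vanishes only at points of the interval $[0,\frac n{n+1}]$, and $U\le0$ on this interval. So $U(z)=1$ has $n+1$ distinct roots, all nonzero. One of them is $z=1$.

At each of these roots, $f$ equals

$$\frac{X(z)}{U(z)}=\frac{k(1-z)}{(n+1)z-n}. \tag{3.2}$$

This fractional linear function is injective and vanishes only at $z=1$. Hence $f$ takes exactly $n$ nonzero values on the solutions of $\dot f=1$, and Lemma 2.1 completes the proof. ∎

The same lemma decides when there are infinitely many limit cycles. We use the following case of Hadamard's factorization theorem [Ti, Chapter VIII]: a nonzero entire function of exponential type with finitely many zeros has the form $R(t)e^{at}$, where $R$ is a polynomial.

**Theorem 3.2.** *Equation (1.1) has finitely many limit cycles if and only if $\sqrt{1-4c}$ is a nonzero rational number. In particular, it has infinitely many for every real $c\ge\frac14$.*

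**Proof.** Let $\lambda,\mu=\frac12(-1\pm\sqrt{1-4c})$ be the characteristic roots. Then

$$f=\frac{e^{\lambda t}-e^{\mu t}}{\lambda-\mu}\quad\text{if }c\ne\tfrac14,\qquad f=te^{-t/2}\quad\text{if }c=\tfrac14 .$$

If $\lambda$ and $\mu$ are distinct rational numbers, then $f$ and $\dot f$ are Laurent polynomials in a single exponential, and $\dot f$ is nonconstant. So $f$ takes finitely many values on the solutions of $\dot f=1$.

In all other cases $\lambda\mu\neq0$, and either $\lambda=\mu$ or $\lambda/\mu\notin\mathbb Q$. The exponential polynomial $\dot f-1$ contains both the exponent $0$ and the exponent $\lambda$. Distinct exponentials are linearly independent over the polynomials, so $\dot f-1$ is not of the form $R(t)e^{at}$. It therefore has infinitely many zeros. At each zero,

$$e^{\lambda t}=1-\mu f(t),\qquad e^{\mu t}=1-\lambda f(t).$$

If $\lambda/\mu\notin\mathbb Q$, these two exponentials determine $t$. If $\lambda=\mu$, then $t=f/(1+f/2)$. In both cases $f$ is injective on the zeros of $\dot f-1$, and Lemma 2.1 gives infinitely many limit cycles. ∎

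## 4. Ramification of solutions

We return to the value of $c$ in Theorem 3.1, keep the notation (3.1), and put $z_*=n/(n+1)$.

### 4.1. Singularities and global ramification

The first integral used in [FRY] is

$$H(x,y)=\frac{y\,\big(1+nxy/k\big)^n}{\big(1+(n+1)xy/k\big)^{n+1}} .$$

For $w\neq0$ put $x_0=X(z_*)/w$. Let $\omega$ be the path that runs straight from $0$ towards $x_0$, circles $x_0$ once, and returns along the same segment, stopping on a small circle $|x|=\varepsilon$. The next statement contains Theorem 6.1 of [FRY].

**Theorem 4.1.** *For $w\ne0$ the curve $\{H=w\}$ is isomorphic to $\mathbb C\setminus\{0,z_*\}$, and hence irreducible. Its $n+1$ branches $y(x)$ have finite singular points only at $0$ and $x_0$.*

1. *At $x_0$, two branches tend to infinity and are interchanged by a turn around $x_0$. The others are regular.*
2. *At $0$, the branch $y(w,x)$ is regular. The other $n$ tend to infinity and are permuted cyclically by a turn around $0$.*
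3. *Continuation along $\omega$ takes $y(w,x)$ to one of these $n$ branches.*

**Proof.** The substitution $z=(k+nxy)/(k+(n+1)xy)$ is equivalent to $xy=X(z)/U(z)$, and it gives $H=y\,U(z)$. So the curve $\{H=w\}$ is parametrized bijectively by

$$x=X(z)/w,\qquad y=w/U(z),\qquad z\in\mathbb C\setminus\{0,z_*\},$$

which is (2.2). Its branches correspond to the roots of $X(z)=wx$, and the branch $y(w,x)$ corresponds to the root near $z=1$.

We have $X'(z)=-kU(z)/z$, and $U$ vanishes only at $0$ and $z_*$. The critical point $z_*$ of $X$ is simple, which gives (1). The zeros of $X$ are a simple zero at $1$ and a zero of order $n$ at $0$, which gives (2).

Finally, $X$ maps each of $[0,z_*]$ and $[z_*,1]$ monotonically onto $[0,X(z_*)]$. Along $\omega$, the point $z$ therefore descends from $1$ towards $z_*$, passes to the other side of $z_*$, and descends towards $0$. This proves (3). ∎

### 4.2. The paths of the limit cycles

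After their Theorem 5.1, the authors of [FRY] describe the shape of the paths. We prove this description with a straight final part.

**Proposition 4.1.** *Each limit cycle $y(w_j,x)$ of Theorem 3.1 closes along a path of the following form. Follow $\omega$, go along the circle $|x|=\varepsilon$ to the segment $[0,b]$, make $m$ full turns around $0$ for some $0\le m\le n-1$, and follow the segment to $b$.*

**Proof.** By Theorem 4.1, a suitable choice of $m$ brings us to any prescribed one of the $n$ roots of $X(z)=w_jx$ near $z=0$. Consider the root $\zeta(r)$ of

$$X(\zeta)=rX(z_j),\qquad \zeta(1)=z_j .$$

Since $X(z_j)=w_jb$, it suffices to show that $\zeta(r)$ can be followed in $\mathbb C\setminus\{0,z_*\}$ for $0<r\le1$, and that it tends to $0$ as $r\to0$.

Suppose first that $z_j$ is real. It is a root of

$$\frac{U(z)-1}{z-1}=(n+1)z^n+z^{n-1}+\dots+1,$$

so $z_j<0$. The claim follows because $X$ is strictly monotone on $[z_j,0]$.

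Now suppose that $z_j$ is not real. By conjugation we may assume $\operatorname{Im}z_j>0$. By (3.2), $X(z_j)$ is not real. Hence $rX(z_j)$ is never a critical value of $X$, and $\zeta(r)$ stays in the upper half-plane. As $r\to0$ it tends to a zero of $X$, that is, to $0$ or to $1$.

Take all arguments in $(0,\pi)$. The quantity

$$A=n\arg\zeta+\arg(\zeta-1)$$

is a continuous argument of $-X(\zeta)$, so it does not depend on $r$. Since $U(z_j)=1$, the sum $n\arg z_j+\arg(z_j-z_*)$ is a positive multiple of $2\pi$. Therefore $A>n\arg z_j>\pi$. If $\zeta(r)$ tended to $1$, then $\arg\zeta$ would tend to $0$, forcing $A\le\pi$. Hence $\zeta(r)\to0$. ∎
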